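# Dynamic MIS in Uniformly Sparse Graphs via a Binary Counter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Onak, Schieber, Solomon and Wein proved that a maximal independent set of a dynamic $n$-vertex graph of arboricity $\alpha$ can be maintained deterministically in $O(\alpha^2\log^2 n)$ amortized update time. We give a short, self-contained proof that also improves the bound to $O(\alpha^2\log n)$. The algorithm reruns the static greedy algorithm on nested subgraphs, on the schedule of a binary counter. It uses no edge orientation and does not need to know $\alpha$.

## 1. Introduction

A graph $G$ on a fixed set $V$ of $n\ge2$ vertices starts with no edges and undergoes edge insertions and deletions. Its arboricity never exceeds an integer $\alpha\ge1$. We use only one consequence of this: at all times, every $U\subseteq V$ spans at most $\alpha|U|$ edges. The task is to maintain a maximal independent set (MIS) of $G$ explicitly.

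**Previous results.** For general graphs with $m$ edges, Assadi, Onak, Schieber and Solomon [1] obtained deterministic amortized update time $O(m^{3/4})$, and Gupta and Khan [7] improved this to $O(m^{2/3})$. Randomized algorithms achieve polylogarithmic time against an oblivious adversary [3, 5] and $\tilde O(m^{5/8})$ against an adaptive one [6].

For arboricity $\alpha$, Onak, Schieber, Solomon and Wein [10] obtained deterministic amortized update time $O(\alpha^2\log^2 n)$. This is still the bound quoted in recent work [6], and I know of no other proof of it. Their algorithm runs on top of a dynamic low-out-degree orientation. It splits every in-neighbourhood into four classes, splits two of those into $\Theta(\log n)$ buckets, and maintains six invariants in order to control a chain reaction of changes to the MIS. Plugging in the recent faster orientation bounds [8, 9] does not improve their bound, whose dominant term comes from the buckets.

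**What is new.** We prove the following strengthening of their theorem without any of that machinery.

> **Theorem.** There is a deterministic algorithm that maintains an MIS of a dynamic $n$-vertex graph of arboricity at most $\alpha$ in $O(\alpha^2\log n)$ amortized update time. Precisely, after $O(n)$ initialization, any $T$ updates take $O(T\alpha^2\log n)$ time and make at most $8T$ changes to the MIS. The algorithm is not given $\alpha$.

The proof has one invariant and one counting lemma, and it relies on no cited result.

**The idea.** We split the MIS into $O(\log n)$ levels. Each level stores the subgraph left undominated by the levels above it. Level $i$ is emptied every $2^i$ updates, and its independent set moves up. Level $i-1$ is emptied only twice in that period, so the work on level $i$ is linear in the number of vertices and edges that enter it, even though we scan whole adjacency lists. If many vertices enter, then sparsity gives a large independent set among them to pass up. But the upper levels start with all $n$ vertices in the MIS and lose at most two per update, so they can receive at most $2T$ in total.

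**Credit.** Charging work to the growth of the MIS comes from [1]. Obtaining that growth from a large independent set in a sparse subgraph comes from [10]. Nested subgraphs of undominated vertices appear in the randomized algorithms of [2, 5], where random sampling keeps them sparse. The rebuilding schedule is the logarithmic method of Bentley and Saxe [4].

## 2. The algorithm

We need one folklore static fact.

**Lemma 1.** Let $H$ have $h$ vertices and $e\le\alpha h$ edges. In time $O(1+h+e)$, and without knowing $\alpha$, one can compute an MIS $\mathrm{Greedy}(H)$ of size at least $h/(8\alpha)$.

*Proof.* Bucket-sort the vertices by nondecreasing degree. In that order, choose each vertex that has no chosen neighbour. This gives an MIS.

Call a vertex *light* if its degree is less than $4\alpha$. The degrees sum to at most $2\alpha h$, so at least $h/2$ vertices are light. Every light vertex is chosen or is adjacent to an earlier chosen vertex, which is also light. A chosen light vertex accounts in this way for at most $4\alpha$ vertices, including itself. So at least $h/(8\alpha)$ vertices are chosen. ∎

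### The levels

Let $N[S]$ denote $S$ together with its neighbours in the current graph, and let $L=\lceil\log_2 n\rceil+1$. Each *level* $i\in\{0,\dots,L\}$ has a vertex set $V_i$ and an independent set $M_i\subseteq V_i$. We always have $V_L=V$ and $M_0=\emptyset$. The invariant is

$$V_{i-1}=V_i\setminus N[M_i]\qquad(1\le i\le L).\tag{I}$$

Level $i$ stores its own copy of the induced subgraph $G_i=G[V_i]$ as adjacency lists. For each $x\in V_i$ it also stores the counter $c_i(x)=|N[\{x\}]\cap M_i|$. Thus (I) says that $V_{i-1}$ consists of the vertices of $V_i$ whose counter is zero.

By (I), the vertices of $G_{i-1}$ are exactly the vertices of $G_i$ that are neither in $M_i$ nor adjacent to it. Hence:

> **(F)** If $J$ is an MIS of $G_{i-1}$, then $J$ is disjoint from $M_i$, and $J\cup M_i$ is an MIS of $G_i$.

Between updates we will have $V_0=\emptyset$. Applying (F) for $i=1,\dots,L$ then shows that the disjoint union $M=M_1\cup\dots\cup M_L$ is an MIS of $G$. This is the set we maintain. Initially $M_L=V$ and all lower levels are empty.

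### An update

Update number $t=1,2,\dots$, which inserts or deletes an edge $uv$, is handled in three steps.

**Step 1 (release the endpoints).** For each $w\in\{u,v\}$ that lies in some $M_i$, remove $w$ from $M_i$, and decrement $c_i(x)$ for $x=w$ and for every neighbour $x$ of $w$ in $G_i$. Whenever a counter $c_i(x)$ reaches zero, call $\mathrm{Drop}(x,i)$.

> $\mathrm{Drop}(x,i)$: Add $x$ to $V_{i-1}$. Scan the adjacency list of $x$ in $G_i$, and copy into $G_{i-1}$ every edge whose other end is already in $V_{i-1}$. Set $c_{i-1}(x)$ to the number of these ends that lie in $M_{i-1}$. If $c_{i-1}(x)=0$ and $i>1$, call $\mathrm{Drop}(x,i-1)$.

**Step 2 (change the edge).** Insert or delete $uv$ in every $G_i$ that contains both $u$ and $v$.

**Step 3 (carry).** Let $k$ be the largest integer in $\{1,\dots,L\}$ such that $2^{k-1}$ divides $t$. Run:

```
J := ∅
for i = 0, 1, ..., k-1:
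    J := J ∪ M_i
    K := Greedy(G_i)
    if |K| ≥ 2|J| then J := K
M_k := M_k ∪ J
empty levels 0, ..., k-1 and recompute the counters of level k
```

### Correctness

In Step 1, removing $w$ from $M_i$ affects neither $V_i$ nor any higher level. The vertices that must now join $V_{i-1}$ are those whose counter falls to zero. A vertex that joins a set $V_j$ is not in $M_j$, so it changes no other counter on level $j$. If $j\ge1$, it must also join $V_{j-1}$ exactly when its own counter is zero. This is what Drop does, and each edge is copied when its second endpoint arrives. So Step 1 preserves (I) and keeps the stored graphs and counters correct.

In Step 2, neither $u$ nor $v$ lies in any $M_i$. Hence every $M_i$ stays independent, and no set $N[M_i]$ and no counter changes.

In Step 3, $J$ is an MIS of $G_i$ after iteration $i$. For $i=0$ this holds because $J$ is empty at the test and is therefore replaced by $K$. For $i\ge1$ it follows from (F) and Lemma 1. By (F) again, the new $M_k$ is an MIS of $G_k$, so $V_k\setminus N[M_k]=\emptyset$. Emptying the lower levels therefore restores (I) and leaves $V_0=\emptyset$, as required.

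### Representation

Adjacency lists are doubly linked. Each copy of a vertex or edge points to its copy one level down, if there is one, and a vertex copy on level $i$ has a bit for membership in $M_i$. A balanced search tree holds the edges of level $L$. Initialization takes $O(n)$ time, and the space is $O((n+m)\log n)$.

With this representation, finding all copies of $u$, $v$ and $uv$ and performing Step 2 takes $O(\log n)$ time. Scanning an adjacency list takes constant time per entry. Step 3 spends $O(1+|V_i|+|E(G_i)|)$ time on each level $i\le k$, which includes clearing the downward pointers of level $k$. It does not touch the higher levels.

## 3. Analysis

Fix the first $T$ updates. A vertex or edge counts as a new *copy* each time it enters a level.

**Lemma 2.** On each level $i<L$, at most $32\alpha T$ vertex copies and at most $33\alpha^2T$ edge copies are created.

*Proof.* Consider
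$$\Phi=|M_{i+1}|+\dots+|M_L|.$$
Initially $\Phi=n$. Step 1 decreases $\Phi$ by at most $2$. Step 2 leaves it unchanged, and so does Step 3 when $k\le i$.

Now consider a Step 3 with $k>i$. It empties level $i$, and this is the only way vertices leave $V_i$. After iteration $i$ we have
$$|J|\ge |K|/2\ge |V_i|/(16\alpha)$$
by Lemma 1. Each later iteration $j$ increases $|J|$ by at least $|M_j|$, because the union is disjoint and a replacement never shrinks $J$. Finally $J$ is added to $M_k$, from which it is disjoint. So this step increases $\Phi$ by at least $|V_i|/(16\alpha)$.

Let $a$ be the total number of vertex copies erased from level $i$, and let $b$ be the number that remain at the end. By (I), the sets $V_i,M_{i+1},\dots,M_L$ are pairwise disjoint. So at the end
$$n\;\ge\; b+\Phi\;\ge\; b+n-2T+\frac{a}{16\alpha}.$$
Therefore $a+b\le32\alpha T$.

At most $T$ edge copies on level $i$ are deleted by Step 2. Every other edge copy is present when the level is emptied, or is present at the end. At each of these moments $G_i$ has at most $\alpha|V_i|$ edges. So there are at most $T+\alpha(a+b)\le33\alpha^2T$ edge copies. ∎

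**Proof of the theorem.** Correctness was shown in Section 2.

*Running time.* Charge the constant overhead of each call to Drop to the vertex copy it creates. Apart from $O(\log n)$ time per update, what remains is the adjacency-list scans of Step 1 and the linear-time work of Step 3 on each level it touches. We show that each level costs $O(\alpha^2T)$ in total.

Level $0$ is never scanned in Step 1, and each of its copies is processed by one Step 3 and then erased. By Lemma 2 it costs $O(\alpha^2T)$.

For a level $i\ge1$, divide the updates into consecutive *rounds* of $2^{i-1}$ updates, the last possibly incomplete. We have $k\ge i$ exactly when $2^{i-1}$ divides $t$. So Step 3 touches level $i$, and empties level $i-1$, only at the end of a complete round. Until then, $M_i$ only shrinks and $V_{i-1}$ only grows. Consequently, in one round, Step 1 scans the list of a vertex in $G_i$ at most twice: once when the vertex leaves $M_i$, and once when it enters $V_{i-1}$. Thus **each copy on level $i$ costs $O(1)$ for each round in which it exists.**

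- If $i<L$, level $i$ is emptied whenever $2^i$ divides $t$. So each copy exists in at most two rounds, and by Lemma 2 the level costs $O(\alpha^2T)$.

- If $i=L$, a complete round has at least $n$ updates, so at most $T/n$ rounds are completed. Step 3 spends $O(\alpha n)$ on this level at the end of each. An edge that exists in a round was either inserted during that round or was among the at most $\alpha n$ edges present at the end of the previous one. So the level costs $O(T+\alpha n\cdot T/n)=O(\alpha T)$.

Summing over the $L+1$ levels gives $O(T\alpha^2\log n)$.

*Changes to the MIS.* The set $M$ changes only through the at most $2T$ removals of Step 1 and through the replacements $J:=K$ of Step 3. Everything else just moves its vertices between levels. Suppose the replacements remove $r$ vertices in total. Then they add at least $2r$. Since $M$ starts as $V$, the total number of additions is at most the total number of removals. So $2r\le2T+r$, that is, $r\le2T$. Hence there are at most $4T$ removals and at most $4T$ additions. In particular, keeping $M$ as an explicit linked list with constant-time membership queries costs only $O(T)$ more time. ∎
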